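# Stationarity and Extreme Value Theory for BEKK and VEC GARCH Models via a Dual Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multivariate GARCH processes $X_t=H_t^{1/2}Z_t$ of BEKK or VEC type, of any dimension and order, with spherical innovations such as Gaussian or Student ones. The recursion for $H_t$ is nonlinear, but we show that every positive linear functional of $H_t$ has the law of a perpetuity driven by a dual Markov chain. For arbitrary coefficients, this gives a necessary and sufficient condition for strict stationarity and the exact range of finite moments. For irreducible or block diagonal coefficients, we prove multivariate regular variation with Pareto tails and determine which blocks are asymptotically independent. The results are applied to integrated and to diagonal BEKK-GARCH models.

*Keywords:* multivariate GARCH, Markov duality, Lyapunov exponent, multivariate regular variation, asymptotic independence

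## 1 Introduction

We study $\mathbb R^d$-valued processes given by
$$X_t=H_t^{1/2}Z_t,\qquad H_t=\Omega+\sum_{i=1}^p\Big(\mathcal A_i(X_{t-i}X_{t-i}^\top)+\mathcal B_i(H_{t-i})\Big),\qquad t\in\mathbb Z. \tag{1.1}$$
Here $(Z_t)$ is iid, $\Omega$ is positive definite, and $\mathcal A_i,\mathcal B_i$ are linear maps, possibly zero, that preserve positive semidefiniteness. This is the VEC model of Bollerslev, Engle and Wooldridge (1988). It contains the BEKK model of Engle and Kroner (1995), in which each map is a sum of maps $m\mapsto AmA^\top$.

For $d=1$, equation (1.1) can be written as a linear stochastic recurrence equation (SRE). A stationary solution then exists exactly when a Lyapunov exponent is negative (Nelson, 1990; Bougerol and Picard, 1992). Its tails are Pareto by the theory of Kesten (1973) and Goldie (1991); see Basrak, Davis and Mikosch (2002). The same method covers constant conditional correlation models (Stărică, 1999; Francq and Zakoïan, 2012).

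For $d\ge2$, an SRE is available for Gaussian BEKK-ARCH models, in which all $\mathcal B_i$ vanish. Their tails were studied by Pedersen and Wintenberger (2018) and Matsui and Pedersen (2022). Mentemeier and Wintenberger (2019) discovered that coordinates with different tail indices in the diagonal BEKK-ARCH(1) model are asymptotically independent. Damek (2021) and Damek and Mentemeier (2025) extended and sharpened this for diagonal SRE.

Models fitted to data usually have $\mathcal B_i\ne0$, and then no finite-dimensional SRE is known. The best general result we are aware of is that of Boussama, Fuchs and Stelzer (2011). They prove stationarity when $\sum_i(\mathcal A_i+\mathcal B_i)$ has spectral radius below one, which is the condition for a finite variance, and leave the infinite-variance case open in their Remark 2.5(ii). Recent work still relies on this condition (Gong and Jiang, 2026). Fourth moments were computed by Hafner (2003), but we know of no general result on the tails.

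We settle the stationarity problem for spherical innovations and develop the extreme value theory of the solution. Run (1.1) with $\Omega=0$, started from the identity, and let $N_n$ be the trace of its state at time $n$. For $p=1$ this is $\operatorname{tr}H_n$; see Section 2.2 for general $p$. Put
$$\gamma=\lim_{n\to\infty}\frac1n\mathbb E\log N_n,\qquad \Lambda(s)=\lim_{n\to\infty}\frac1n\log\mathbb E N_n^s. \tag{1.2}$$
Call the model *irreducible* if its coefficients have no common nontrivial invariant subspace. The following is a special case of Theorems 3.2, 3.3, 4.1, 5.1 and 6.1.

**Theorem 1.1.** *Let $Z_t$ be standard Gaussian or standardized Student.*

(a) *Equation (1.1) has a stationary solution if and only if $\gamma<0$. The solution is unique in law and ergodic.*

(b) *If $\gamma<0$, the model is irreducible and some $\mathcal A_i\neq0$, then $(X_t)$ is regularly varying. Its index is the unique $\alpha>0$ with $\Lambda(\alpha/2)=0$, and*
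$$\lim_{x\to\infty}x^\alpha\,\mathbb P(w^\top X_0>x)\in(0,\infty)\qquad\text{for all }w\neq0 .$$

(c) *If the coefficients are block diagonal with blocks as in (b), then $(X_t)$ is vector scaling regularly varying. Two blocks are asymptotically dependent if and only if the recursion with $\Omega=0$ can be started so that the ratio of their sizes stays bounded above and below. This forces their tail indices to be equal.*

The new tool is the duality of **Section 3**. It takes the place of the backward iteration of an SRE, and it yields (a) and the tail index. In **Section 4** we prove regular variation when all blocks have the same index. Linear functionals alone do not give this when $\alpha/2$ is an integer (Hult and Lindskog, 2006), a case that includes the integrated models, so we also use the dynamics. **Section 5** contains the criterion for asymptotic independence. In **Section 6** we combine these results and treat integrated and diagonal models. Two lemmas are proved in the appendix.

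Once the duality is available, we adapt several classical ideas. These are the invariant measure argument of Furstenberg and Kifer (1983), the eigenfunctions of Guivarc'h and Le Page (2016), limits of dilated measures as in Babillot, Bougerol and Élie (1997), the maximum principle of Choquet and Deny (1960), and Goldie's formula for the tail constant. The linear algebra behind the duality is that $ab$ and $ba$ have the same spectrum. Arista, Bisi and O'Connell (2021) use this fact for orthogonally invariant matrix recursions; our coefficients have no such invariance.

The results have two limitations. The duality needs spherical innovations, which Boussama et al. do not assume. For coefficients that are block triangular but not block diagonal, we obtain the stationarity criterion and the tail index, but not exact tail asymptotics. Logarithmic factors already occur for triangular SRE (Damek and Matsui, 2021).

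## 2 Preliminaries

### 2.1 Notation

Let $\mathbb S$ be the space of symmetric $d\times d$ matrices, ordered by the positive semidefinite cone $\mathbb S_+$. The faces of this cone are the sets $\mathbb S_+(V)$ of its elements with range in a subspace $V$. We write $\|\cdot\|$ for the Euclidean norm and $\le_{\rm st}$ for stochastic order. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Measures on a cone or vector space with the origin removed *converge* if their integrals converge for all bounded continuous functions vanishing near the origin. We put $\mathcal A=\sum_i\mathcal A_i$ and $\mathcal B=\sum_i\mathcal B_i$.

### 2.2 The Markov representation and the assumptions

Let $Z$ be a generic innovation. We always assume
$$OZ\overset{\rm law}=Z\ \text{ for all orthogonal }O,\qquad \mathbb E\log^+\|Z\|<\infty. \tag{A1}$$
From Section 3.3 on we also assume
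$$\operatorname{supp}Z=\mathbb R^d,\qquad \mathbb EZZ^\top=I,\qquad \{s>0:\mathbb E\|Z\|^{2s}<\infty\}=(0,s_\infty) \tag{A2}$$
for some $s_\infty\in(1,\infty]$. Then $(\mathbb E\|Z\|^{2s})^{1/s}\to\infty$ as $s\uparrow s_\infty$.

Both assumptions pass to the vector $Z'$ of the first $d'$ coordinates of $Z$. For a $d'\times d$ matrix $G$, polar decomposition gives
$$GZ\overset{\rm law}=(GG^\top)^{1/2}Z'. \tag{2.1}$$

A *stationary solution* is a strictly stationary sequence $(X_t,H_t,Z_t)$ satisfying (1.1), with $H_t\in\mathbb S_+$ and $Z_t$ independent of $(H_s,Z_{s-1})_{s\le t}$.

Let $R_1=\mathbb R^d$, and for $2\le j\le p$ let $R_j$ be the range of $\sum_{i\ge j}(\mathcal A_i+\mathcal B_i)(I)$. Our state space is the cone
$$\mathcal K=\mathbb S_+(R_1)\times\dots\times\mathbb S_+(R_p).$$
It is self-dual in $E=\mathcal K-\mathcal K$ for $\langle k,h\rangle=\sum_j\operatorname{tr}(k_jh_j)$. Let $\mathbf 1$ be the tuple of orthogonal projections onto the $R_j$. For $h\in\mathcal K$ put
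$$|h|=\langle\mathbf 1,h\rangle,\qquad \hat h=h/|h|,\qquad \Sigma=\{h\in\mathcal K:|h|=1\}.$$
Then $0\le\langle k,h\rangle\le|k||h|$ on $\mathcal K$. Fix an interior point $\omega$ of $\mathcal K$ with $\sum_j\omega_j=\Omega$.

Define cone-preserving linear maps $\mathsf A:\mathbb S\to E$ and $\mathsf B:E\to E$ by $(\mathsf Am)_j=\mathcal A_jm$ and $(\mathsf Bh)_j=\mathcal B_jh_1+h_{j+1}$, with $h_{p+1}=0$. Consider the Markov chain
$$S_{t+1}=\omega+F(S_t,Z_t),\qquad F(h,z)=\mathsf A\big(h_1^{1/2}zz^\top h_1^{1/2}\big)+\mathsf Bh. \tag{2.2}$$
Its stationary versions correspond one to one to stationary solutions, through $H_t=S_{t,1}$ and
$$S_{t,j}=\sum_{i=j}^p\Big(\omega_i+\mathcal A_i(X_{t+j-1-i}X_{t+j-1-i}^\top)+\mathcal B_iH_{t+j-1-i}\Big).$$
The map $F$ is continuous, it is homogeneous of degree one in $h$, and
$$|F(h,z)|\le C(1+\|z\|^2)|h|. \tag{2.3}$$
For $h\ge\omega$ the same bound holds for $\omega+F(h,z)$. Moreover,
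$$\operatorname{tr}H_t\le|S_t|\le\sum_{j=0}^{p-1}\operatorname{tr}H_{t+j},\qquad d^{-1}\zeta_t^2\operatorname{tr}H_t\le\|X_t\|^2\le\|Z_t\|^2\operatorname{tr}H_t. \tag{2.4}$$
Here $\zeta_t$ is the component of $Z_t$ along a top eigenvector of $H_t$. It is independent of $H_t$ and has the law of a coordinate $\zeta$ of $Z$.

We write $S_n^h$ for the chain started at $h$, and $U_n^h$ for the same chain with $\omega$ replaced by $0$. Put
$$X_n^h=(U^h_{n,1})^{1/2}Z_n,\qquad N_n=|U_n^{\mathbf 1}|.$$
The transition operators of $S$ and $U$ are $\bar P$ and $P$, and $\Delta=\bar P-\mathrm{Id}$.

### 2.3 Irreducible and block diagonal models

A subspace $V$ is *invariant* if all $\mathcal A_i,\mathcal B_i$ preserve $\mathbb S_+(V)$. For BEKK models this means invariance under all coefficient matrices. The model is *irreducible* if only $\{0\}$ and $\mathbb R^d$ are invariant.

The model is *block diagonal* if the coordinates split into blocks spanning invariant subspaces, on each of which the model is irreducible with $\mathcal A\ne0$. A single block is allowed. By (2.1), a linear change of coordinates preserves the class (1.1), so any direct sum of such subspaces can be brought to this form.

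For a union $J$ of blocks, let $m^{(J)}$ be $m$ with the entries outside $J\times J$ set to zero. We use the same notation for vectors and states. The subspaces spanned by $J$ and by its complement are both invariant. Hence the matrices supported on $J\times J$ are preserved by $\mathcal A_i,\mathcal B_i$ and by their adjoints, and these maps commute with $m\mapsto m^{(J)}$.

Let $D$ be a positive diagonal matrix that is constant on blocks. Then $m\mapsto DmD$ is a linear combination of the maps $m\mapsto m^{(J)}$. With (2.1) we obtain:

**(B1)** The restriction of the process to a union of blocks has the law of the process of the restricted model.

**(B2)** $(DS_n^hD)_n$ has the law of the chain with intercept $D\omega D$ started at $DhD$.

Put $\mathsf Mh=\mathsf Ah_1+\mathsf Bh$. Under (A2) this is $\mathbb EF(h,Z)$.

**Lemma 2.1.** (a) *In an irreducible model, the only faces of $\mathcal K$ invariant under $\mathsf M$, or under $\mathsf M^*$, are $\{0\}$ and $\mathcal K$.*

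(b) *In a block diagonal model, let $h,k\in\mathcal K$ with $k\neq0$ and $h^{(l)}\ne0$ for a block $l$. Then $\mathsf A^*\mathsf B^{*n}k\neq0$ for some $n\geq0$. Also, there are $n\ge0$ and $x$ in the range of $(\mathsf B^nh)_1$ such that $v=\mathsf A(xx^\top)$ satisfies $v^{(l)}\ne0$.*

*Proof.* (a) If $\prod_j\mathbb S_+(V_j)$ is $\mathsf M$-invariant, then $V_{j+1}\subset V_j$, and $\mathcal A_j,\mathcal B_j$ map $\mathbb S_+(V_1)$ into $\mathbb S_+(V_j)$. So $V_1$ is invariant. If $V_1=\{0\}$, all $V_j$ vanish. If $V_1=\mathbb R^d$, then $V_j=R_j$ for all $j$. For $\mathsf M^*$, pass to the orthogonal face.

(b) We may assume that there is one block. The set of $h$ with $\mathsf A((\mathsf B^nh)_1)=0$ for all $n$ is an $\mathsf M$-invariant face. It is proper because $\mathcal A\neq0$, so it is $\{0\}$. Take for $x$ a suitable eigenvector of $(\mathsf B^nh)_1$. The argument for $k$ is the same, with $\mathsf M^*$. ∎

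With $n$ and $v$ as in (b), and for any $t\ge0$, suitable innovations $(0,\dots,0,z)$ give
$$U_n^h=\mathsf B^nh,\qquad U_{n+1}^h=tv+\mathsf B^{n+1}h. \tag{2.5}$$

## 3 The dual Markov chain

### 3.1 Duality

For $k\in\mathcal K$ put
$$F^*(k,z)=\big(a^{1/2}zz^\top a^{1/2},0,\dots,0\big)+\mathsf B^*k,\qquad a=\mathsf A^*k .$$
The *dual chain* is $K_0^k=k$, $K^k_{n+1}=F^*(K_n^k,Z_n)$, with transition operator $P^*$. Like $F$, the map $F^*$ is continuous and homogeneous and satisfies (2.3). Property (B1) holds for the dual chain as well.

**Theorem 3.1.** *For all $h,k\in\mathcal K$ and $n\ge0$,*
$$\langle k,S_n^h\rangle\overset{\rm law}=\langle K_n^k,h\rangle+\sum_{j=0}^{n-1}\langle K_j^k,\omega\rangle,\qquad \langle k,U_n^h\rangle\overset{\rm law}=\langle K_n^k,h\rangle. \tag{3.1}$$

*Proof.* With $G=a^{1/2}h_1^{1/2}$ we have
$$\langle k,F(h,z)\rangle=\|Gz\|^2+\langle k,\mathsf Bh\rangle,\qquad \langle F^*(k,z),h\rangle=\|G^\top z\|^2+\langle k,\mathsf Bh\rangle .$$
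The matrices $G^\top G$ and $GG^\top$ are orthogonally similar, so (A1) gives
$$\langle k,F(h,Z)\rangle\overset{\rm law}=\langle F^*(k,Z),h\rangle. \tag{3.2}$$
Take the two chains independent and put $T_i=\langle K_i^k,S_{n-i}^h\rangle+\sum_{j<i}\langle K_j^k,\omega\rangle$. By (3.2), $T_i$ and $T_{i+1}$ have the same law given $(K^k_0,\dots,K^k_i,S^h_{n-i-1})$. Hence $T_0\overset{\rm law}=T_n$. The argument also applies with $\omega=0$. ∎

Taking $h=\mathbf 1$ or $k=\mathbf 1$, we get
$$|K_n^{\mathbf 1}|\overset{\rm law}=N_n,\qquad |U_n^h|\le_{\rm st}|h|N_n,\qquad |K_n^k|\le_{\rm st}|k|N_n. \tag{3.3}$$
By the Markov property, $\mathbb E\log N_n$ and $\log\mathbb EN_n^s$ are therefore subadditive, the latter whenever $\mathbb E\|Z\|^{2s}<\infty$. So the limits in (1.2) exist in $[-\infty,\infty)$ and equal the infima over $n$.

### 3.2 Strict stationarity

**Theorem 3.2.** *Under (A1), a stationary solution exists if and only if $\gamma<0$. It is then ergodic and unique in law, and $S_n^h$ converges in law to $S_0$ for every $h$. The law $\pi$ of $S_0$ is determined by*
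$$\langle k,S_0\rangle\overset{\rm law}=Y^k:=\sum_{n\ge0}\langle K_n^k,\omega\rangle,\qquad k\in\mathcal K. \tag{3.4}$$

*Proof.* **Step 1.** Let $\gamma<0$ and choose $n$ with $\mathbb E\log N_n<0$. Fix $0\le i<n$. By (3.3) and the Markov property, the ratios $|K^k_{i+(j+1)n}|/|K^k_{i+jn}|$, $j\ge0$, can be dominated on an enlarged space by iid copies of $N_n$; here $0/0=0$. By the law of large numbers, the dual chain tends to $0$ exponentially fast a.s.

Hence $Y^k<\infty$, and (3.1) shows that $\langle k,S_t^h\rangle\to Y^k$ in law. The choice $k=\mathbf 1$ gives tightness, and a law on $\mathcal K$ is determined by its Laplace transform on $\mathcal K$. So $S_t^h$ has a limit law $\pi$ that does not depend on $h$. As the chain is Feller, $\pi$ is invariant. It is the only invariant law, and therefore ergodic.

**Step 2.** Conversely, let $\pi$ be an invariant law. Integrating (3.1) against $\pi(dh)$ gives $\sum_{j<n}\langle K_j^k,\omega\rangle\le_{\rm st}\langle k,S_0\rangle$ for all $n$. So $Y^k<\infty$ a.s. Since $\omega\ge c\mathbf 1$,
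$$K_n^k\to0\quad\text{a.s., for every }k\in\mathcal K. \tag{3.5}$$

**Step 3.** Suppose that (3.5) holds and $\gamma\ge0$. Then $\mathbb E\log N_n\geq0$, so $K_n^{\mathbf 1}\ne0$ a.s. The function $g(\theta)=\mathbb E\log|F^*(\theta,Z)|$ is bounded above and upper semicontinuous on $\Sigma$. Let $\nu_n$ be the average of the laws of $\hat K_0^{\mathbf 1},\dots,\hat K_{n-1}^{\mathbf 1}$. Then
$$\nu_n(g)=n^{-1}\big(\mathbb E\log N_n-\log|\mathbf 1|\big)\to\gamma ,$$
so a weak limit point $\nu$ satisfies $\nu(g)\ge0$.

In particular, for $\nu$-a.e. $\theta$ we have $F^*(\theta,Z)\neq0$ a.s. The transition kernel of $(\hat K_n)$ is weakly continuous at such $\theta$, so $\nu$ is invariant for it. If $K_0$ has law $\nu$, the increments of $\log|K_n|$ are therefore stationary and integrable, with mean $\nu(g)\ge0$. By (3.5), their partial sums tend to $-\infty$.

Kesten (1975) proved that the partial sums $s_n$ of a stationary sequence satisfy $\limsup s_n/n<0$ a.s. on $\{s_n\to-\infty\}$. By the ergodic theorem the mean is then negative, a contradiction. ∎

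A block diagonal model is stationary if and only if each block is. One direction is (B1). For the other, stationarity of the blocks makes the laws of $S_n^h$ tight, so the Feller chain has an invariant law.

### 3.3 Moments and the tail index

From now on we assume (A2) and, except in Section 6, $\gamma<0$. Since $\mathsf B^{*n}k\le K_n^k\to0$, the spectral radius of $\mathsf B$ is below one. The map
$$\mathcal Tm=\sum_{j\ge0}(\mathsf B^j\mathsf Am)_1$$
records the effect of a shock on later covariance matrices. The sum $y=\sum_j\mathsf B^j\mathsf Am$ satisfies $y=\mathsf Am+\mathsf By$. Adding the components of this equation gives $\mathcal T=\mathcal A+\mathcal B\mathcal T$.

**Theorem 3.3.** (a) *For $0<s<s_\infty$, the conditions $\mathbb E\|X_0\|^{2s}<\infty$, $\mathbb E|S_0|^s<\infty$ and $\Lambda(s)<0$ are equivalent.*

(b) *Suppose that $\mathcal T$ is not nilpotent, which holds for every block diagonal model. Then $\Lambda$ has a unique zero $\kappa\in(0,s_\infty)$ and is negative on $(0,\kappa)$. With $\alpha=2\kappa$,*
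$$\mathbb P(\|X_0\|>x)=x^{-\alpha+o(1)},\qquad x\to\infty.$$

Given a zero $\kappa$, fix $\varepsilon>0$ with $\kappa+\varepsilon<s_\infty$. Let $\mathcal H$ be the space of continuous functions on $\mathcal K$ that are homogeneous of degree $\kappa$. We identify it with $C(\Sigma)$. By (2.3), $P$ and $P^*$ act on $\mathcal H$.

**Lemma 3.4.** *If $\Lambda(\kappa)=0$, there are nonnegative $e,e^*\in\mathcal H$ with $Pe=e$, $P^*e^*=e^*$ and $e(\mathbf 1)=e^*(\mathbf 1)=1$. In an irreducible model both are positive on $\Sigma$.*

*Proof.* We have $\mathbb EN_n^\kappa\ge1$ for all $n$. So $C_\lambda=\sum_n\lambda^n\mathbb EN_n^\kappa$ is finite for $\lambda<1$ and tends to infinity as $\lambda\uparrow1$. The functionals $f\mapsto C_\lambda^{-1}\sum_n\lambda^nP^{*n}f(\mathbf 1)$ are probability measures on $\Sigma$. A limit point $\nu$ as $\lambda\uparrow1$ satisfies $\nu(P^*f)=\nu(f)$ on $\mathcal H$. By (3.2), the function
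$$e(h)=\int\langle\theta,h\rangle^\kappa\,\nu(d\theta)$$
satisfies $Pe=e$.

The zero set of $e$ is the proper face orthogonal to $\int\theta\,\nu(d\theta)$. If $h$ lies in this face, so does $F(h,Z)$ a.s., and hence so does $\mathsf Mh$. Now apply Lemma 2.1(a). Exchanging the two chains gives $e^*$. ∎

*Proof of Theorem 3.3.* **Step 1.** By (2.4) and (3.4), both moment conditions in (a) mean that $\mathbb E(Y^{\mathbf 1})^s<\infty$. This holds if $\mathbb EN_n^s$ decays exponentially. Conversely, suppose it holds. Since $|K_n^{\mathbf 1}|\le CY^{\mathbf 1}$, (3.5) and dominated convergence give $\mathbb EN_n^s\to0$. So $\Lambda(s)<0$.

**Step 2.** The function $\Lambda$ is convex. It is negative near $0$, because $\mathbb E\log N_n<0$ implies $\mathbb EN_n^s<1$ for small $s$. It suffices to find $s<s_\infty$ with $\Lambda(s)\ge0$. Then $\Lambda$ is finite and continuous, and the claims about $\kappa$ follow.

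For large $J$, the truncation $\mathcal T_J$ of the series to $j<J$ has spectral radius $\lambda>0$. So $\operatorname{tr}\mathcal T_J^n(I)\ge\lambda^n$. Write $\mathsf A'h=\mathsf Ah_1$. Among the $J^n$ words $\mathsf B^{j_1}\mathsf A'\cdots\mathsf B^{j_n}\mathsf A'$ with all $j_i<J$, one maps $\mathbf 1$ to an element of size at least $(\lambda/J)^n$. Let $t_n\ge n$ be its length.

Given the radii $\|Z_t\|$, the mean of $U_{t_n}^{\mathbf 1}$ is the product of the maps $d^{-1}\|Z_t\|^2\mathsf A'+\mathsf B$ applied to $\mathbf 1$. Expand the product and keep only the chosen word. For $s\ge1$, Jensen's inequality gives
$$\mathbb EN_{t_n}^s\ge\Big(\big(\tfrac{\lambda}{Jd}\big)^s\,\mathbb E\|Z\|^{2s}\Big)^n .$$
The right side is at least one when $s$ is close to $s_\infty$.

In an irreducible model with $\mathcal A\ne0$, the identity $\mathcal T=\mathcal A+\mathcal B\mathcal T$ shows that the range of $\mathcal TI$ is invariant and nonzero. Hence $\mathcal TI\ge cI$, and $\mathcal T$ is not nilpotent. This applies to each block of a block diagonal model.

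**Step 3.** Let $e^*(k)>0$, $u>|k|$ and $\tau=\inf\{n:|K_n^k|>u\}$. Put
$$\Gamma(u)=\sum_{n\geq0}\mathbb E\big[|K_n^k|^{\kappa+\varepsilon};\,|K_n^k|\le u\big].$$
Optional stopping and (3.5) give $e^*(k)=\mathbb E[e^*(K^k_\tau);\tau<\infty]$. By (2.3), $\mathbb E[|K^k_\tau|^{\kappa+\varepsilon};\tau<\infty]\le C\Gamma(u)$. Hölder's inequality then yields
$$\mathbb P(Y^k>cu)\ge\mathbb P(\tau<\infty)\ge c_k\,\Gamma(u)^{-\kappa/\varepsilon}. \tag{3.6}$$
For every $0<s<\kappa$ we have $\Gamma(u)\le u^{\kappa+\varepsilon-s}|k|^s\sum_n\mathbb EN_n^s$, and the series converges. Hence $\mathbb P(|S_0|>u)\ge u^{-\kappa-o(1)}$, and (2.4) transfers this bound to $X_0$. The upper bound follows from (a) and Markov's inequality. ∎

**Remark 3.5.** If $\Lambda(s)<0$, then $V_s=\sum_{n\ge0}P^n|\cdot|^s$ is continuous and $s$-homogeneous, with $V_s\asymp|\cdot|^s$ and $PV_s=V_s-|\cdot|^s$. By rescaling and dominated convergence,
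$$\Delta V_s(h)=-(1+o(1))|h|^s,\qquad|h|\to\infty. \tag{3.7}$$
This is a Foster–Lyapunov function of the kind that Boussama et al. (2011) identify as missing in the infinite-variance case.

## 4 The model with equal tail indices

In this section the model is block diagonal and all blocks have the same $\kappa$. By (B1), summing the functions of Lemma 3.4 over the blocks gives $e,e^*\in\mathcal H$ with
$$Pe=e,\qquad P^*e^*=e^*,\qquad e\asymp e^*\asymp|\cdot|^\kappa. \tag{4.1}$$
Thus $\kappa$ is also the zero of $\Lambda$ for the full model, and the powers of $P$ and $P^*$ are bounded on $\mathcal H$.

**Theorem 4.1.** *There is a finite measure $\sigma$ on $\Sigma$ such that, in polar coordinates $h=x\theta$,*
$$\mu_u:=u^\kappa\,\mathbb P(S_0/u\in\cdot)\ \longrightarrow\ \mu:=\kappa x^{-\kappa-1}dx\,\sigma(d\theta),\qquad u\to\infty .$$
*For every $n\geq0$,*
$$x^\alpha\,\mathbb P\big(x^{-1}(X_0,\dots,X_n)\in\cdot\big)\ \longrightarrow\ \int\mathbb P\big((X_0^h,\dots,X_n^h)\in\cdot\big)\,\mu(dh). \tag{4.2}$$
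*For every $w\ne0$,*
$$\lim_{x\to\infty}x^\alpha\,\mathbb P(w^\top X_0>x)=\tfrac12\mathbb E|\zeta|^\alpha\int(w^\top\theta_1w)^{\kappa}\,\sigma(d\theta)>0 .$$

We first find the order of the tail.

**Lemma 4.2.** *For $k\in\mathcal K\setminus\{0\}$ we have $\mathbb P(\langle k,S_0\rangle>u)\asymp u^{-\kappa}$ as $u\to\infty$.*

*Proof.* The maximal inequality for the martingale $e^*(K_n^k)$ gives $\mathbb P(\sup_n|K_n^k|>u)\le Cu^{-\kappa}$ for all $u>0$. For $j\ge1$, let $L_j$ count the times $n$ with $2^{-j}u<|K_n^k|\le2^{1-j}u$. Apply the strong Markov property at the first such time. By (3.3) and $\Lambda(\kappa/2)<0$, there is $\rho<1$ with
$$\mathbb P(L_j>i)\le C(2^j/u)^\kappa\sum_{n\ge i}\mathbb P(N_n>\tfrac12)\le C(2^j/u)^\kappa\rho^i,\qquad i\geq0 .$$
Choose an integer $b$ with $2^\kappa\rho^b<1$. Outside an event of probability at most $Cu^{-\kappa}$, we have $\sup_n|K_n^k|\le u$ and $L_j\le bj$ for all $j$. Then $\sum_n|K_n^k|\le4bu$, and (3.4) gives the upper bound.

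Also $\Gamma(u)\le\sum_j(2^{1-j}u)^{\kappa+\varepsilon}\,\mathbb EL_j\le Cu^\varepsilon$, so (3.6) gives the lower bound. ∎

Hence there is $C_0$ such that all measures $\nu=\mu_u$ satisfy
$$\nu(|h|>x)\le C_0x^{-\kappa},\qquad x>0. \tag{4.3}$$
The measures on $\mathcal K\setminus\{0\}$ satisfying (4.3) form a compact set. Splitting into dyadic shells gives the following principle.

**(C)** Let $\nu_n\to\nu$ satisfy (4.3), and let continuous functions $\phi_n$ converge to $\phi$ locally uniformly. If $|\phi_n(h)|\le C\min(1,|h|^{\kappa+\varepsilon})$ holds $\nu_n$-a.e., then $\nu_n(\phi_n)\to\nu(\phi)$.

Let $\mathcal M$ be the set of $\nu$ satisfying (4.3) and $\nu(Pf)=\nu(f)$ for all bounded continuous $f$ vanishing near $0$. By (2.3) and Markov's inequality, $Pf$ obeys the bound in (C). So $\mathcal M$ is compact. The next two lemmas are proved in the appendix. Put $\delta=\min(\kappa,1)/2$.

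**Lemma 4.3.** *Every element of $\mathcal M$ has the form $\kappa x^{-\kappa-1}dx\,\sigma(d\theta)$, where $\sigma(Pf)=\sigma(f)$ for all $f\in\mathcal H$.*

**Lemma 4.4.** *For every $f\in\mathcal H$, the limit $\Pi f=\lim_n n^{-1}\sum_{j<n}P^jf$ exists uniformly on $\Sigma$. For $f$ in a dense subspace $\mathcal D\subset\mathcal H$, the function $\Pi f$ is $\delta$-Hölder on $\{h\in\mathcal K:|h|\le1\}$.*

*Proof of Theorem 4.1.* **Step 1.** Let $\mu$ be a limit of $\mu_u$ along a sequence $u\to\infty$. Write $h'=\omega/u+F(h,Z)$. For $\mu_u$-a.e. $h$ we have $h\ge\omega/u$, so $|h'|\le C(1+\|Z\|^2)|h|$. Stationarity gives $\mu_u(f)=\int\mathbb Ef(h')\,\mu_u(dh)$, and (C) shows that $\mu\in\mathcal M$. Let $\sigma$ be given by Lemma 4.3. We must show that $\sigma$ does not depend on the sequence.

**Step 2.** Let $\chi$ be continuous and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For continuous $g$ with $|g|\le C|\cdot|^\kappa$, stationarity gives
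$$\mathbb E\big[\Delta g(S_0)\,\chi(|S_0|/u)\big]=\mathbb E\big[g(S_1)\big(\chi(|S_0|/u)-\chi(|S_1|/u)\big)\big]. \tag{4.4}$$
Take $g=\Pi f$ with $f\in\mathcal D$. Homogeneity and the Hölder property give $|g(\omega+h)-g(h)|\le C(1+|h|)^{\kappa-\delta}$. Since $Pg=g$,
$$|\Delta g(h)|\le C(1+|h|)^{\kappa-\delta}. \tag{4.5}$$
So the left side of (4.4) tends to $\pi(\Delta g)$.

The right side equals $\mu_u(\phi_u)$, where $\phi_u(h)=\mathbb E[g(h')(\chi(|h|)-\chi(|h'|))]$. If $|h|\le1$, the integrand vanishes unless $|h'|>1$. If $|h|\ge2$, it vanishes unless $|h'|<2$. So (C) applies. Using $\int_0^\infty(\chi(x)-\chi(ax))\,dx/x=\log a$, we obtain
$$\pi(\Delta g)=\kappa\,\sigma(\mathcal Lg),\qquad \mathcal Lg(\theta):=\mathbb E\big[g(F(\theta,Z))\log|F(\theta,Z)|\big]. \tag{4.6}$$
The integrand is read as $0$ when $F=0$. The function $\mathcal Lg$ is continuous on $\Sigma$, and we regard it as an element of $\mathcal H$.

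**Step 3.** Consider the finite measure $e(F(\theta,z))\,\sigma(d\theta)\,\mathbb P(Z\in dz)$. Under it, both $\theta$ and $\theta'=F(\theta,z)/|F(\theta,z)|$ have distribution $e\sigma$.

Let $g\in\mathcal H$ satisfy $Pg=g$. Then $(g/e)(\theta)$ is the conditional mean of $(g/e)(\theta')$ given $\theta$. The two variables have the same second moment, so they agree almost everywhere. It follows that $\sigma(\mathcal Lg)=\sigma(g\,\mathcal Le/e)$. It also follows that $\sigma(g\,Pf/e)=\sigma(P(gf/e))=\sigma(gf/e)$ for $f\in\mathcal H$, and hence
$$\sigma(gf/e)=\sigma(g\,\Pi f/e). \tag{4.7}$$
Put $\ell=\Pi\mathcal Le$. Apply (4.7) to the pairs $(\Pi f,\mathcal Le)$ and $(\ell,f)$. Then (4.6) becomes
$$\kappa\,\sigma(f\ell/e)=\pi(\Delta\Pi f),\qquad f\in\mathcal D. \tag{4.8}$$
For $d=p=1$ this is Goldie's formula.

**Step 4.** We show that $\ell>0$ on $\Sigma$. As $e(U_n^\theta)$ is a martingale,
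$$\sum_{j<n}P^j\mathcal Le(\theta)=\mathbb E\big[e(U_n^\theta)\log|U_n^\theta|\big].$$
Apply Jensen's inequality to $|U_n^\theta|^{-\kappa/2}$ under the density $e(U_n^\theta)/e(\theta)$. By (3.3) and (4.1), the right side is at least $-(2/\kappa)\,e(\theta)\log(C\,\mathbb EN_n^{\kappa/2})$. Hence $\ell/e\ge-2\Lambda(\kappa/2)/\kappa>0$. Therefore (4.8) determines $\sigma$, and $\mu_u\to\mu$.

**Step 5.** Put $u=x^2$. Given $S_0=uh$, the vector $x^{-1}(X_0,\dots,X_n)$ is generated by the chain with intercept $\omega/u$ started at $h$. It depends continuously on the intercept and on $h$. Its squared norm is at most $C|h|\prod_{t\le n}(1+\|Z_t\|^2)$. So (C) gives (4.2).

The formula for $w^\top X_0$ follows from (4.2) and (2.1). The limit is positive by Lemma 4.2 with $k=(ww^\top,0,\dots,0)$. ∎

We will also need to know where $\sigma$ puts mass.

**Lemma 4.5.** *Let $f\in\mathcal H$ be nonnegative. If $\Pi f(v)>0$ for some $v=\mathsf A(xx^\top)$ with $x\in\mathbb R^d$, then $\sigma(f)>0$.*

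*Proof.* Choose $f'\in\mathcal D$ with $f'\le f$, so close to $f$ that $g=\Pi f'$ satisfies $g(v)>0$. Let $V=V_{\kappa-\delta}$. By (3.7) and (4.5), we can choose $R$ and then $M$ such that
$$\Delta(g-MV)\ge0\ \text{ on }\{|h|>R\},\qquad g\le MV\ \text{ on }\{|h|\le R\}.$$
Then $G=(g-MV)^+$ satisfies $0\le G\le\Pi f$ and $\Delta G\ge0$ everywhere.

Apply (4.4) to $G$, and bound the right side by $\mathbb E\big[\Pi f(S_1)\,|\chi(|S_0|/u)-\chi(|S_1|/u)|\big]$. The computation of Step 2 gives
$$0\le\pi(\Delta G)\le\kappa\int\mathbb E\Big[\Pi f(F(\theta,Z))\,\big|\log|F(\theta,Z)|\big|\Big]\,\sigma(d\theta).$$
Suppose $\sigma(f)=0$. Then $\sigma(P\Pi f)=0$, so the right side vanishes and $\bar PG=G$ $\pi$-a.e. Each $\min(G,a)$ is then superharmonic, hence harmonic by stationarity, hence a.e. constant by ergodicity. So $G$ is constant on $\operatorname{supp}\pi$.

However, if $h\in\operatorname{supp}\pi$, then $h_1$ is invertible. By (A2), $\omega+\mathsf Bh+tv\in\operatorname{supp}\pi$ for all $t\ge0$. Along this ray $G\sim t^\kappa g(v)\to\infty$, a contradiction. ∎

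## 5 Asymptotic independence of blocks

By (B1), it suffices to consider a block diagonal model with two blocks. Let $\alpha_l=2\kappa_l$ be their tail indices. We call the blocks *locked* if there are $h\in\mathcal K\setminus\{0\}$ and $C_1\geq1$ such that
$$C_1^{-1}\,|(U_n^h)^{(1)}|\le|(U_n^h)^{(2)}|\le C_1\,|(U_n^h)^{(1)}|\qquad\text{a.s. for all }n\ge0. \tag{5.1}$$
By continuity and (A2), (5.1) then holds for all values of the innovations. So the property depends only on the maps $\mathcal A_i,\mathcal B_i$.

**Theorem 5.1.** (a) *If the blocks are not locked, there is $\eta>0$ such that for all $s,t\in\mathbb Z$,*
$$\mathbb P\big(\|X_s^{(1)}\|>u^{1/\alpha_1},\ \|X_t^{(2)}\|>u^{1/\alpha_2}\big)=O(u^{-1-\eta}).$$

(b) *If they are locked, then $\alpha_1=\alpha_2=\alpha$ and*
$$\lim_{u\to\infty}u\,\mathbb P\big(\|X_0^{(1)}\|>u^{1/\alpha},\ \|X_0^{(2)}\|>u^{1/\alpha}\big)>0 .$$

For diagonal SRE, a bound of the form (a) is due to Damek (2021).

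*Proof.* Let $e_l(h)\asymp|h^{(l)}|^{\kappa_l}$ be the function of Lemma 3.4 for block $l$, so that $Pe_l=e_l$. Put
$$W_\eta=(e_1e_2)^{(1+\eta)/2},\qquad \Sigma'=\{h\in\mathcal K:|h^{(1)}|=|h^{(2)}|=1\}.$$
The set $\Sigma'$ is compact, and $PW_0\le W_0$ by the Cauchy–Schwarz inequality.

**Step 1.** If the blocks are not locked, we claim that $P^nW_0<W_0$ on $\Sigma'$ for some $n$.

Otherwise, the decreasing compact sets $\{P^nW_0=W_0\}\cap\Sigma'$ have a common point $h$. Equality in the Cauchy–Schwarz inequality gives $e_1(U_n^h)=c\,e_2(U_n^h)$ for all $n$, with $c=e_1(h)/e_2(h)$. This holds a.s., and therefore for all values of the innovations. By Lemma 2.1(b) and (2.5), there are $n$ and $v$ with $v^{(1)}\ne0$ and
$$e_1(tv+\mathsf B^{n+1}h)=c\,e_2(tv+\mathsf B^{n+1}h),\qquad t\ge0 .$$
As $t\to\infty$, the left side is of order $t^{\kappa_1}$. The right side is constant or of order $t^{\kappa_2}$. So $\kappa_1=\kappa_2$, and (5.1) follows. This proves the claim.

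**Step 2.** Fix $n$ as in the claim. Let $\Phi_\eta(h,\omega')$ be the mean of $W_\eta(S_n^h)/W_\eta(h)$ when the intercept is $\omega'$. By (2.3), it is jointly continuous in $h\in\Sigma'$, $\omega'\in\mathcal K$ and small $\eta\ge0$. So we can fix $\eta\in(0,1)$ with $(1+\eta)\max_l\kappa_l<s_\infty$, and $\rho<1$, such that $\Phi_\eta(\cdot,\omega')\le\rho$ on $\Sigma'$ for all small $\omega'$.

For $h\ge\omega$, let $D$ equal $|h^{(l)}|^{-1/2}$ on block $l$. By (B2),
$$\frac{\bar P^nW_\eta(h)}{W_\eta(h)}=\Phi_\eta(DhD,D\omega D),\qquad |D\omega D|=\sum_{l=1}^2\frac{|\omega^{(l)}|}{|h^{(l)}|}\le2 .$$
The ratio is thus bounded, and it is at most $\rho$ when both $|h^{(l)}|$ are large. Hence, on $\{h\ge\omega\}$,
$$\bar P^nW_\eta\le\rho W_\eta+b,\qquad b=C\big(e_1^{(1+\eta)/2}+e_2^{(1+\eta)/2}\big).$$
Theorem 3.3, applied to each block, gives $\pi(b)<\infty$. Iterating and using invariance, we get for all $a>0$ and $j\geq1$
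$$\pi\big(\min(W_\eta,a)\big)\le\pi\big(\min(\rho^jW_\eta,a)\big)+\frac{\pi(b)}{1-\rho}.$$
Letting $j\to\infty$ and then $a\to\infty$ shows that $\pi(W_\eta)<\infty$.

By stationarity we may take $s,t\ge0$. We have the pathwise bound $\|X_t^{(l)}\|^2\le C|S_0^{(l)}|\prod_{j=0}^t(1+\|Z_j\|^2)$. Therefore
$$\mathbb E\Big[\big(\|X_s^{(1)}\|^{\alpha_1}\|X_t^{(2)}\|^{\alpha_2}\big)^{(1+\eta)/2}\Big]<\infty,$$
and Markov's inequality proves (a).

**Step 3.** Assume (5.1). Then $\mathbb E|(U_n^h)^{(2)}|^{\kappa_1}\asymp\mathbb Ee_1(U_n^h)=e_1(h)>0$. The left side would tend to zero if $\kappa_1<\kappa_2$. By symmetry $\kappa_1=\kappa_2=\kappa$, and Section 4 applies.

Let $\mathcal R$ be the set of all $h\in\mathcal K$ satisfying (5.1) with the given $C_1$. It is closed, and it is stable under dilations and under every map $F(\cdot,z)$. Put
$$f(h)=\big(\operatorname{tr}h_1^{(1)}\,\operatorname{tr}h_1^{(2)}\big)^{\kappa/2}.$$
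For $h\in\mathcal R\setminus\{0\}$, take $n,x,v$ from Lemma 2.1(b). Dividing (2.5) by $t$ and letting $t\to\infty$ gives $v\in\mathcal R\setminus\{0\}$. So both blocks of $v$ are nonzero, and hence so are both blocks of $x$. Since $x$ lies in the range of $(\mathsf B^nh)_1$, we get $f(\mathsf B^nh)>0$. Thus $P^nf(h)>0$.

By compactness of $\mathcal R\cap\Sigma$, there is $n_0$ with $\sum_{n<n_0}P^nf\ge ce$ on $\mathcal R$. As the chain $U$ does not leave $\mathcal R$, it follows that $n_0\Pi f\ge ce$ there. In particular $\Pi f(v)>0$, and Lemma 4.5 gives $\sigma(f)>0$. By (4.2), the limit in (b) equals
$$\int\mathbb E\min_{l}\big\|(\theta_1^{1/2}Z)^{(l)}\big\|^\alpha\,\sigma(d\theta).$$
The integrand is positive wherever $f(\theta)>0$. ∎

## 6 Block diagonal, integrated and diagonal GARCH models

### 6.1 Block diagonal models: the general case

Give each coordinate the tail index of its block, and let $\boldsymbol\alpha$ be the resulting vector. The scaling $u^{-1/\boldsymbol\alpha}$ acts coordinatewise, and $\|x\|_{\boldsymbol\alpha}=\max_i|x_i|^{\alpha_i}$.

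Following Pedersen and Wintenberger (2018) and Mentemeier and Wintenberger (2019), we call $(X_t)$ *vector scaling regularly varying* (VSRV) if:

- $\mathbb P(|X_{0,i}|>x)\sim c_ix^{-\alpha_i}$ with $c_i>0$ for all $i$;
- $\|X_0\|_{\boldsymbol\alpha}$ is regularly varying;
- for each $n$, the law of $\|X_0\|_{\boldsymbol\alpha}^{-1/\boldsymbol\alpha}(X_0,\dots,X_n)$ given $\|X_0\|_{\boldsymbol\alpha}>u$ converges as $u\to\infty$.

Group together the blocks with equal index. Let $\mu^{J}$ be the measure of Theorem 4.1 for the group $J$, regarded as a measure on $\mathcal K$.

**Theorem 6.1.** *Assume (A1) and (A2). The stationary solution of a block diagonal model with $\gamma<0$ is VSRV, and for every $n$,*
$$u\,\mathbb P\big(u^{-1/\boldsymbol\alpha}(X_0,\dots,X_n)\in\cdot\big)\ \longrightarrow\ \sum_J\int\mathbb P\big((X_0^h,\dots,X_n^h)\in\cdot\big)\,\mu^{J}(dh).$$

*Proof.* We argue as in Theorem 6.1 of Mentemeier and Wintenberger (2019). Let $y=u^{-1/\boldsymbol\alpha}(X_0,\dots,X_n)$. Let $f$ be bounded and Lipschitz, and zero where all $\|y^{(J)}\|\le a$. Fix $0<a'<a$ and consider $f(y)-\sum_Jf(y^{(J)})$.

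This difference is bounded, and it vanishes outside an event of probability at most $C/u$. Its absolute value is at most $Ca'$ unless two groups satisfy $\|y^{(J)}\|>a'$. Blocks with different indices are not locked, so this last event has probability $o(1/u)$ by Theorem 5.1. Apply (4.2) to each group and let $a'\to0$. This proves the convergence.

The limit measure is homogeneous under vector scaling, and the marginal constants are positive by Theorem 4.1. Restricting to $\{\|y_0\|_{\boldsymbol\alpha}>1\}$ gives VSRV. ∎

### 6.2 Full and integrated BEKK-GARCH models

Consider $H_t=\Omega+AX_{t-1}X_{t-1}^\top A^\top+BH_{t-1}B^\top$. Outside a Lebesgue null set, the pair $(A,B)$ generates the full matrix algebra, and the model is irreducible. So for almost every stationary model of this form, all portfolios $w^\top X_t$ have Pareto tails with the same index.

The next result treats the boundary of the finite-variance region. For $d=1$, its stationarity part is due to Nelson (1990) and Bougerol and Picard (1992).

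**Corollary 6.2.** *Assume (A1) and (A2). Let (1.1) be irreducible with $\mathcal A\neq0$, and let $\mathcal A+\mathcal B$ have spectral radius one. Then a stationary solution exists, and it is regularly varying with index $2$.*

*Proof.* By the Perron–Frobenius theorem for cones, $(\mathcal A+\mathcal B)^*m=m$ for some nonzero $m\in\mathbb S_+$. The kernel of $m$ is invariant, so $m$ is positive definite. The function $e(h)=\sum_j\operatorname{tr}(mh_j)$ satisfies $Pe=e$. Hence $\Lambda(1)=0$ and $P\sqrt e\le\sqrt e$.

By Lemma 2.1(b) and (2.5), for every $\theta\in\Sigma$ some $e(U_n^\theta)$ is not a.s. constant. By strict concavity and compactness, $P^n\sqrt e\le\rho\sqrt e$ for some $n$ and some $\rho<1$. Thus $\gamma\le2\Lambda(1/2)<0$ and $\kappa=1$. Theorems 3.2 and 4.1 conclude the proof. ∎

### 6.3 Diagonal VEC and BEKK-GARCH(1,1) models

Let $(a_{ij})$ and $(b_{ij})$ be positive semidefinite with all $a_{ii}>0$, and let
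$$H_{t,ij}=\Omega_{ij}+a_{ij}X_{t-1,i}X_{t-1,j}+b_{ij}H_{t-1,ij}.$$
The diagonal BEKK model is the case $a_{ij}=a_ia_j$, $b_{ij}=b_ib_j$.

**Corollary 6.3.** *Assume (A1) and (A2). A stationary solution exists if and only if $\mathbb E\log(b_{ii}+a_{ii}\zeta^2)<0$ for all $i$. It is then VSRV, with indices given by $\mathbb E(b_{ii}+a_{ii}\zeta^2)^{\alpha_i/2}=1$. Coordinates $i\neq j$ are asymptotically dependent if and only if*
$$a_{ii}=a_{jj}=\pm a_{ij}\quad\text{and}\quad b_{ii}=b_{jj}=\pm b_{ij},\quad\text{with the same sign.} \tag{6.1}$$
*For the diagonal BEKK model, (6.1) means $(a_i,b_i)=\pm(a_j,b_j)$.*

*Proof.* Each coordinate is a block, and for that block $N_n$ is a product of iid copies of $b_{ii}+a_{ii}\zeta^2$. The first two claims follow from Section 3.2 and Theorem 6.1. It remains to show, for $d=2$, that locking is equivalent to (6.1).

Under (6.1), the chain $U$ preserves the set of nonnegative multiples of the matrices $(1,\pm1)^\top(1,\pm1)$. So the coordinates are locked.

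Conversely, let $h\in\mathcal R\setminus\{0\}$, with $\mathcal R$ as in the proof of Theorem 5.1. As there, $\mathsf A(xx^\top)\in\mathcal R$ for every $x$ in the range of $h$. This excludes $x=(1,0)^\top$, so $h$ has rank one and no zero entries. For each $t>0$, a suitable innovation then maps $h$ to the matrix with entries $(b_{ij}+a_{ij}t)h_{ij}$, which is again in $\mathcal R\setminus\{0\}$.

Repeating this step and using (5.1) gives $b_{11}+a_{11}t=b_{22}+a_{22}t$. The rank condition gives $(b_{12}+a_{12}t)^2=(b_{11}+a_{11}t)^2$. Both identities hold for all $t>0$, which is (6.1). ∎

For Gaussian innovations and $b_i=0$, this recovers the asymptotic independence found by Mentemeier and Wintenberger (2019). With a GARCH term, a whole curve of parameters $(a_i,b_i)$ shares one tail index. Coordinates at different points of this curve in the positive quadrant are still asymptotically independent.

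## Appendix

### A. Proof of Lemma 4.3

For $r>0$ define $T_r\nu(f)=r^{-\kappa}\int f(rh)\,\nu(dh)$. These maps preserve $\mathcal M$. We fix $r$ and show that $T_r\nu=\nu$ for all $\nu\in\mathcal M$.

**Step 1.** Fix $\phi\in C_c^\infty(0,\infty)$. For $\nu\in\mathcal M$ and $k\in\mathcal K\setminus\{0\}$ put
$$\psi_\nu(k)=\frac1{e^*(k)}\int\phi(\langle k,h\rangle)\,\nu(dh),\qquad \Psi(\nu,k)=\psi_\nu(rk)-\psi_\nu(k).$$
By (4.1), (4.3) and (C), $\psi$ is bounded and jointly continuous. Also $\psi_{T_\lambda\nu}(k)=\psi_\nu(\lambda k)$. So the supremum $M$ of $\Psi$ is attained on the compact set $\mathcal M\times\Sigma$, say at $(\nu,k)$.

By invariance of $\nu$, (3.2) and Fubini's theorem, the function $e^*\psi_\nu$, extended by $0$ at the origin, is fixed by $P^*$. So is the nonnegative continuous function $e^*\cdot(M-\Psi(\nu,\cdot))$. By (A2), if $(\nu,k)$ is a maximizer, then so is $(\nu,F^*(k,z))$ whenever $F^*(k,z)\ne0$.

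Taking $z=0$ repeatedly and using Lemma 2.1(b), we may assume $\mathsf A^*k\neq0$. Then there is $v\in\mathcal K\setminus\{0\}$ such that $(\nu,tv+\mathsf B^*k)$ is a maximizer for all $t>0$. Hence so is $(T_\lambda\nu,\,tv+\lambda^{-1}\mathsf B^*k)$ for all $t,\lambda>0$.

Let $\lambda\to\infty$ along a sequence with $T_\lambda\nu\to\nu'$. Then $\Psi(\nu',tv)=M$ for all $t>0$, and so
$$\psi_{\nu'}(r^nv)-\psi_{\nu'}(v)=nM,\qquad n\geq1 .$$
As $\psi$ is bounded, $M=0$. Replacing $\phi$ by $-\phi$ shows that $\Psi\equiv0$.

**Step 2.** Let $\nu\in\mathcal M$ and $\xi=T_r\nu-\nu$. By Step 1, $\int\phi(\langle k,h\rangle)\,\xi(dh)=0$ for all $k$ and $\phi$. Let $q>\kappa$ be an integer, and differentiate $q$ times at $k=\mathbf 1$ in a direction $v\in E$. This gives
$$\int\phi^{(q)}(|h|)\,\langle v,h\rangle^q\,\xi(dh)=0 .$$
So the image of $\langle v,h\rangle^q\xi(dh)$ under $h\mapsto|h|$ has a polynomial density on $(0,\infty)$. By (4.3), its total variation on $[x,2x]$ is at most $Cx^{q-\kappa}$ for all $x>0$. The polynomial is therefore a multiple of $x^{q-\kappa-1}$, and it is zero if $\kappa$ is not an integer.

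Thus $T_r\xi$ and $\xi$ agree on all functions $\langle v,\hat h\rangle^q\phi(|h|)$. By polarization and $\langle\mathbf 1,\theta\rangle=1$, the functions $\langle v,\theta\rangle^q$ with $q>\kappa$ span all polynomials on $\Sigma$. Hence $T_r\xi=\xi$, and so $T_r^n\nu-\nu=n\xi$ for all $n$. Now (4.3) forces $\xi=0$.

**Step 3.** Invariance under all $T_r$ gives the polar form. For nonnegative $f\in\mathcal H$ we then have
$$\sigma(f)=\nu(f>1)=\int\mathbb P\big(f(F(h,Z))>1\big)\,\nu(dh)=\sigma(Pf).\qquad∎$$

### B. Proof of Lemma 4.4

Let $\beta(x)=x^\kappa$ if $\kappa$ is not an integer, and $\beta(x)=x^\kappa\log x$ if it is. In both cases $\beta$ is $\delta$-Hölder on $[0,1]$. Let $\mathcal D$ consist of those finite sums
$$f(h)=\sum_ic_i\,\beta(\langle k_i,h\rangle),\qquad c_i\in\mathbb R,\ k_i\in\mathcal K,$$
that are homogeneous of degree $\kappa$.

**Step 1.** For an integer $q>\kappa$, $v\in E$ and small $t>0$, consider
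$$t^{-q}\sum_{j=0}^q(-1)^{q-j}\binom qj\beta\big(\langle\mathbf 1+jtv,h\rangle\big).$$
This function belongs to $\mathcal D$. In the integer case this holds because a $q$-th difference annihilates polynomials of degree $\kappa$. As $t\to0$, it converges uniformly on $\Sigma$ to $\beta^{(q)}(1)\langle v,h\rangle^q$, and $\beta^{(q)}(1)\ne0$. These limits span the polynomials on $\Sigma$, so $\mathcal D$ is dense.

**Step 2.** For $f\in\mathcal D$, Theorem 3.1 gives
$$P^nf(h)=\sum_ic_i\,\mathbb E\big[|K_n^{k_i}|^\kappa\,\beta(\langle\hat K_n^{k_i},h\rangle)\big]+Q_n(h),$$
where terms with $K_n^{k_i}=0$ are read as zero. If $\kappa$ is not an integer, then $Q_n=0$. Otherwise
$$Q_n(h)=\sum_ic_i\,\mathbb E\big[\langle K_n^{k_i},h\rangle^\kappa\log|K_n^{k_i}|\big]$$
is a homogeneous polynomial of degree $\kappa$.

On $\{h\in\mathcal K:|h|\le1\}$, the first sum is bounded in $\delta$-Hölder norm uniformly in $n$, by (4.1). The functions $P^nf$ are uniformly bounded there, and hence so are the $Q_n$. These lie in a fixed finite-dimensional space, so their Hölder norms are bounded too.

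Thus $(P^nf)$ and its Cesàro means are bounded in Hölder norm. They are relatively compact in $\mathcal H$ by the Arzelà–Ascoli theorem. By the mean ergodic theorem, the Cesàro means of a power-bounded operator converge at every vector where they have a cluster point. So $\Pi f$ exists and is $\delta$-Hölder for $f\in\mathcal D$. Density and power boundedness extend the convergence to $\mathcal H$. ∎
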